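\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cml}{\mathsf{CML}}
\newcommand{\qE}{\mathsf{E}}
\newcommand{\qA}{\mathsf{A}}
\newcommand{\qL}{\mathsf{L}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\ANY}{\mathrm{ANY}}
\newcommand{\INF}{\mathrm{INF}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\pre}{\mathsf{pre}}
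\newcommand{\step}{\mathit{step}}
\newcommand{\key}{\mathit{key}}
\newcommand{\old}{\mathit{old}}
\newcommand{\nw}{\mathit{new}}
\newcommand{\sep}{.\;}

\begin{document}

\title{The Decision Problem for Colored Markings Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colored Markings Logic ($\cml$) describes networks of processes that carry data from an infinite domain. Bouajjani, Dr\u{a}goi, Enea, Jurski and Sighireanu gave a decision procedure for its fragment $\Sigma_2$ and proved that $\Pi_2$ is undecidable. We determine exactly which quantifier prefixes have a decidable satisfiability problem. We do so for an arbitrary decidable color logic, for Presburger arithmetic, for the real field, and for the ordered natural numbers, each time for finite, for infinite, and for unrestricted markings. Two of the decidable classes allow any number of quantifier alternations.

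The main technical result concerns real colors. For every $\cml$ formula, the existence of an infinite marking all of whose infinite sub-markings satisfy the formula is effectively a first-order condition, and a witness can be found on a semialgebraic curve. In particular, Ramsey quantifiers of every arity over real vectors can be eliminated in nonlinear real arithmetic. The same holds in every decidable o-minimal expansion of the real field. We apply the classification to Hoare triples and bounded reachability.
\end{abstract}

\maketitle

\section{Introduction}

A network of processes can be unbounded in two ways: in the number of its processes, and in the values they store. An assertion about such a network therefore has two sorts of quantifiers, one for processes and one for data. Whether the assertion can be checked automatically depends on how these quantifiers are interleaved.

Bouajjani, Dr\u{a}goi, Enea, Jurski and Sighireanu~\cite{BDEJS} introduced Colored Markings Logic ($\cml$) for such assertions. Processes are tokens of a Petri net, and their data are colors from a structure that is a parameter of the logic. The main theorem of~\cite{BDEJS} says that satisfiability of the fragment $\Sigma_2$ is decidable whenever the color logic is. They also show that $\Pi_2$ is undecidable over $(\NN,0,\le)$.

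Two questions remain. The first is where the border of decidability lies, since the hierarchy $\Sigma_n,\Pi_n$ counts alternations of both sorts together. The second concerns the number of tokens. In the semantics of~\cite{BDEJS}, token quantifiers range over an infinite set, which includes the unused tokens. The decision procedure, however, discards all but finitely many tokens. It is correct when the domain of the quantifiers is allowed to be finite, for example when they are restricted to tokens in use. For infinite domains the generic statement is false (Theorem~\ref{thm-undec-generic}). There, even the prefix $\forall\forall$ asks whether a definable graph has an infinite clique, so each color logic needs its own argument.

We answer both questions in Theorem~\ref{thm-main}. For finite markings, the largest prefix class that is decidable over every decidable color logic is the class $\cU$ in which no existential \emph{token} quantifier follows a universal quantifier. It contains $\Sigma_2$ and is contained in no $\Sigma_n$. Over Presburger arithmetic and over the reals, $\cU$ is decidable for infinite markings too, and there is exactly one other maximal class, in which no token is quantified universally. Over $(\NN,0,\le)$ there is exactly one more, an analogue of the Ackermann class. These are the three infinite color domains that~\cite{BDEJS} uses to illustrate its theorems on satisfiability.

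Most of the work is in the case of infinite markings with real colors. We prove there a result for the whole logic (Theorem~\ref{thm-hered}), in which small models are replaced by models that lie on a definable curve. As a consequence, one can decide whether a semialgebraic hypergraph has an infinite clique, and whether a transitive semialgebraic relation has an infinite chain.

\subsection*{Related work:}
The classification of prefix classes of pure first-order logic is presented in~\cite{BGG}. More recent decidable fragments restrict the way variables meet in atoms~\cite{Voigt}, rest on symbolic models~\cite{ES}, or impose locality on data compared by equality~\cite{BSS}. We know of no earlier classification of two-sorted prefixes over an interpreted data domain. Our generic upper bound for $\cU$ is an easy extension of the small model argument of~\cite{BDEJS}. Two of our upper bounds over the integers are reductions to theorems of Kuske and Lohrey~\cite{KL} and of Carapelle, Kartzow and Lohrey~\cite{CKL}.

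Ramsey quantifiers assert the existence of infinite cliques. They can be eliminated in Presburger arithmetic~\cite{SS} and evaluated in automatic structures~\cite{KL,BGLZ22}. Bergstr\"a{\ss}er, Ganardi, Lin and Zetzsche~\cite{BGLZ24} eliminate them efficiently, for binary relations on vectors, in \emph{linear} integer and real arithmetic. Over real closed fields, the classical quantifiers on sets of single elements were studied by Cowles~\cite{Cowles} and, in the uncountable interpretation, by Rapp~\cite{Rapp}. Bukh and Matou\v{s}ek~\cite{BM} decide a related property of arbitrarily long finite sequences in dimension one. To our knowledge, elimination for infinite sequences of vectors over the real field is new. Theorem~\ref{thm-hered} can be read as a real counterpart of the theorem of Kuske and Lohrey.

Its proof draws on several known ideas. Replacing a real quantifier by test points is the natural-active collapse of Benedikt and Libkin~\cite{BL} for finite databases. Structures with a predicate for an indiscernible sequence were studied by Baldwin and Benedikt~\cite{BB}. Controlling the closures of definable images of a sparse set is the method of Friedman and Miller~\cite{FM01,FM05}. Uniform definitions of types are obtained from pairs of models as in~\cite{CY}. The additional difficulty here is that the sequence is unknown, so every step has to be effective and uniform in it.

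\section{Colored Markings Logic}

\subsection{Preliminaries}
A \emph{color structure} $\cC$ is a first-order structure with domain $\CC$ and a computable signature. Its first-order formulas are called \emph{color formulas}, and $\cC$ is \emph{decidable} if its theory is. Let $\PP$ be a finite set of places and let $N\ge1$. A \emph{label} is an element of $\PP\times\CC^N$. A \emph{marking} assigns a label to each element of a nonempty, at most countable set of \emph{tokens}. We treat the symbol $\bot$, which marks unused tokens in~\cite{BDEJS}, as one of the places.

\subsection{Formulas and satisfiability}
The logic has token variables and color variables. Terms are built by the operations of $\cC$ from color variables and from the expressions $\delta_k(x)$, which denote the $k$th color of the token $x$. We write $\delta(x)$ for the vector of all $N$ colors. The atoms are $x=y$ for tokens, $p(x)$ for $p\in\PP$, and the relations of $\cC$ applied to terms. To keep the sorts apart, we write
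\[
\exists,\ \forall\ \text{ for token quantifiers},\qquad \qE,\ \qA\ \text{ for color quantifiers}.
\]
Given $\PP$, $N$ and a sentence, the problems $\FIN$, $\INF$ and $\ANY$ ask whether the sentence holds in some finite marking, in some infinite marking, and in some marking, respectively.

If $\cC$ has equality, a constant $0$ and a second element, places can be coded by the pattern of zeros in a few extra colors. This changes neither the quantifiers nor the set of tokens. We use it to assume that there is a single place when convenient.

\subsection{Prefix classes}
The \emph{prefix} of a prenex sentence is a word over $\{\exists,\forall,\qE,\qA\}$. We identify a set of words with the class of sentences having these prefixes. The fragment $\Sigma_n$ consists of $n$ alternating blocks of quantifiers of either sort, the first existential, followed by color quantifiers. Thus $\Sigma_2=\{\exists,\qE\}^*\{\forall,\qA\}^*\{\qE,\qA\}^*$. Put
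\[
\cU=\{\exists,\qE\}^*\{\forall,\qE,\qA\}^*,\qquad
\cP=\{\exists,\qE,\qA\}^*,\qquad
\cK=\{\exists,\qE\}^*\,\forall\,\{\exists,\qE\}^*,
\]
and let $\cU_1$ consist of the words of $\cU$ with at most one $\forall$.

An expansion of the real field $(\RR,0,1,+,\cdot,\le)$ is \emph{o-minimal} if every subset of $\RR$ definable with parameters is a finite union of points and intervals. By a \emph{real color structure} we mean $(\RR,0,1,+,\le)$ or a decidable o-minimal expansion of the real field. The real field is one, by Tarski's theorem, and there are others that define transcendental functions~\cite{Miller}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|ll||c|c|c|}\hline
 & \textit{Color structures} & $\FIN$ & $\ANY$ & $\INF$\\\hline\hline
(a) & all decidable ones & $\cU$ & $\cU$ & $\cU_1$\\
(b) & all countable decidable ones & $\cU$ & $\cU\cup\cP$ & $\cU_1\cup\cP$\\\hline
(c) & $(\NN,0,1,+,\le)$ & $\cU\cup\cP$ & $\cU\cup\cP$ & $\cU\cup\cP$\\
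(d) & each real color structure & $\cU\cup\cP$ & $\cU\cup\cP$ & $\cU\cup\cP$\\
(e) & $(\NN,0,\le)$ & $\cU\cup\cP\cup\cK$ & $\cU\cup\cP\cup\cK$ & $\cU\cup\cP\cup\cK$\\\hline
\end{tabular}
\end{center}
\medskip
\caption{The decidable prefixes.}
\label{tab-main}
\end{table}

\begin{theorem}\label{thm-main}
In each cell of Table~\ref{tab-main}, the problem of the column is decidable for the listed class over every structure of the row. For each single prefix outside the listed class it is undecidable: over some structure of the row in cases (a) and (b), and over every structure of the row in cases (c), (d) and (e).
\end{theorem}

Section~\ref{sect-undec} proves the negative half. Sections~\ref{sect-generic}, \ref{sect-int} and~\ref{sect-real} prove the positive half.

\subsection{Examples of expressible properties}
Let $\delta_1$ be the deadline of a process. The following sentence of $\cU$ says that there are arbitrarily late time slots free of deadlines:
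\[
\qA z\,\qE z'\,\forall x\sep z\le z'\wedge\neg(z'\le\delta_1(x)\le z'+1).
\]
The following sentence of $\cP$ says that the ranges held by the processes cover $[0,1]$:
\[
\qA z\,\exists x\sep 0\le z\le1\Rightarrow\delta_1(x)\le z\le\delta_2(x).
\]
The additional alternations in $\cU$ cannot be removed in general.

\begin{proposition}
Over Presburger arithmetic, for every $n\ge1$, some sentence of $\cU$ is equivalent to no sentence of $\Sigma_n$.
\end{proposition}

\begin{proof}
Fix a countably infinite set of tokens, and give the markings on it the product of the discrete topologies. A $\Sigma_0$ formula with fixed values of its variables defines a clopen set. Hence a $\Sigma_n$ sentence defines a set of Borel class $\mathbf{\Sigma}^0_n$. Choose a set $B\subseteq\NN^\NN$ in $\mathbf{\Sigma}^0_{n+1}\setminus\mathbf{\Sigma}^0_n$, and write it as $\{\alpha:\qE z_1\qA z_2\cdots\ \alpha\in K_{\bar z}\}$ with $n+1$ alternating quantifiers and clopen sets $K_{\bar z}$. Map $\alpha$ to the marking with one token for each $\bar z$, colored $(1,\bar z)$ if $\alpha\in K_{\bar z}$ and $(0,\bar z)$ otherwise. This map is continuous, and $B$ is the preimage of the set of models of $\qE z_1\qA z_2\cdots\forall x\sep\delta(x)\ne(0,\bar z)$.
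\end{proof}

\section{Satisfiability Problem: The Undecidable Prefixes}
\label{sect-undec}

A word \emph{contains} another if the second is obtained by deleting letters. Since dummy quantifiers can be inserted, it is enough to treat the minimal words outside each class.

We use deterministic programs with four registers over $\NN$ or $\RR$. Each control state has one instruction: $r:=r+1$, $r:=r-1$, $r:=0$, a branching on $r=0$ or on $r\le s$, or \emph{stop}. Over $\NN$, decrementing $0$ blocks. A configuration consists of a state and arbitrary register values, and a run may start in any configuration. The next lemma uses the clock and restart technique familiar from mortality problems (see, e.g.,~\cite{BBKPT}).

\begin{lemma}\label{lem-programs}
Over $\NN$ and over $\RR$, it is undecidable whether a program has a cyclic run, and it is undecidable whether a program has an infinite run.
\end{lemma}

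\begin{proof}
Let $Z$ be a two-counter machine, to be started with zero counters. The first program simulates $Z$ and increments a third register $f$ after each simulated instruction. When $Z$ halts, the program sets the counters and $f$ to zero and restarts $Z$. A cycle must pass through a restart, because otherwise $f$ grows. So there is a cycle iff $Z$ halts.

The second program tests $b\le f$ before each simulated instruction. If the test fails, it performs the instruction and increments $f$. If the test succeeds, it increments $b$, sets the counters and $f$ to zero, and restarts $Z$. It stops if $Z$ halts. Whatever the initial values, an infinite run restarts infinitely often, so $b$ tends to infinity and $Z$ is simulated from its initial configuration for arbitrarily many steps. Hence there is an infinite run iff $Z$ does not halt.
\end{proof}

\begin{theorem}\label{thm-undec}
Each of $\FIN$, $\ANY$ and $\INF$ is undecidable for the following prefixes:
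\begin{enumerate}[\em(1)]
\item $\forall\exists$ and $\qA\exists\forall$, over $(\NN,0,1,+,\le)$ and over every expansion of $(\RR,0,1,+,\le)$;
\item $\qA\forall\exists$, $\forall\qA\exists$, $\forall\exists\qA$, $\forall\forall\exists$, $\forall\exists\forall$ and $\qA\exists\forall$, over $(\NN,0,\le)$.
\end{enumerate}
\end{theorem}

\begin{proof}
View the configurations of a program as labels, with states as places. Call a marking \emph{closed} if every configuration in it has a successor, which also occurs in it. There is a finite closed marking iff the program has a cycle. There is a closed marking, and then also an infinite one, iff the program has an infinite run. So it suffices to find, for each prefix, a sentence whose models can be turned into closed markings on the same tokens, and conversely.

\smallskip\noindent\emph{Point (1):}
The successor relation is given by a quantifier-free formula $\step$, and $\forall x\exists y\sep\step(x,y)$ says that the marking is closed. For the second prefix, add a color $\key$ and take
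\[
\qA z\,\exists y\,\forall x\sep\key(x)=z\Rightarrow\step(x,y).
\]
Its models are closed. A closed marking becomes a model once its tokens are given distinct keys.

\smallskip\noindent\emph{Point (2):}
Obtain $\rho(c,c',z)$ from $\step(c,c')$ by the replacements
\[
r'=r+1\ \leadsto\ r<r'\wedge\neg(r<z<r'),\qquad
r'=r-1\ \leadsto\ r'<r\wedge\neg(r'<z<r).
\]
Then $\step(c,c')$ implies $\rho(c,c',z)$ for all $z$. Let $z_c$ be $r+1$ if the instruction at $c$ increments $r$, let it be $\max(r-1,0)$ if it decrements $r$, and let it be $0$ otherwise. Then $\rho(c,c',z_c)$ implies $\step(c,c')$. So each of the prefixes $\qA z\forall x\exists y$, $\forall x\qA z\exists y$ and $\forall x\exists y\qA z$, followed by $\rho(x,y,z)$, says that the marking is closed.

For a token variable $t$, put
\[
\widehat\rho(c,c',t)=\rho(c,c',0)\wedge\bigwedge_k\rho(c,c',\delta_k(t)).
\]
Closed markings satisfy $\forall x\forall t\exists y\sep\widehat\rho(x,y,t)$ and $\forall x\exists y\forall t\sep\widehat\rho(x,y,t)$. Conversely, take a model of either sentence, and let $D$ consist of $0$ and all its colors. The sentence has no color quantifiers, so it remains true when each color is replaced by its rank in $D$. We may thus assume that $D$ is an initial segment of $\NN$. For each configuration $c$ of the model, $\rho(c,c',0)$ holds for some $c'$ with values in $D$, and this forces $z_c\in D$. Hence $z_c$ is $0$ or a color of some token $t$, and the marking is closed.

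For $\qA\exists\forall$, let a label consist of a key and two configurations $\old$ and $\nw$, and take
\[
\qA z\,\exists y\,\forall x\sep
\big(\key(x)=z\Rightarrow\old(y)=\nw(x)\big)\wedge\widehat\rho(\old(y),\nw(y),x).
\]
A closed marking gives a model: choose distinct keys and pair each configuration with its successor. Conversely, every model satisfies $\forall x\exists y\forall t\sep\widehat\rho(\nw(x),\nw(y),t)$. As above, after passing to ranks its $\nw$ components form a closed marking.
\end{proof}

\begin{theorem}\label{thm-undec-generic}
Over some countable decidable structure, $\FIN$ is undecidable for $\qA\exists$ and $\INF$ is undecidable for $\forall\forall$. Over some decidable structure, $\ANY$ and $\INF$ are undecidable for $\qA\exists$.
\end{theorem}

\begin{proof}
Take a set with equality, partitioned into unary predicates $H_n$ and $G_n$ for $n\in\NN$. Each $G_n$ is countably infinite. The size of $H_n$ is the running time of the $n$th Turing machine on the empty input, or $\aleph_0$ if that machine does not halt. The truth of a sentence of quantifier rank $q$ can be computed from the numbers $\min(q,|H_n|)$ for the predicates $H_n$ that it mentions. So the theory is decidable. Now
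\[
\qA z\,\exists x\sep H_n(z)\Rightarrow\delta_1(x)=z
\]
has a finite model iff machine $n$ halts, and
\[
\forall x\,\forall y\sep H_n(\delta_1(x))\wedge(\delta_1(x)=\delta_1(y)\Rightarrow x=y)
\]
has an infinite model iff it does not.

For the second structure, make $G_n$ uncountable exactly when machine $n$ does not halt. The theory is unchanged. The sentence $\qA z\exists x\sep G_n(z)\Rightarrow\delta_1(x)=z$ has a model, necessarily infinite, iff machine $n$ halts.
\end{proof}

The negative half of Theorem~\ref{thm-main} now follows from these observations.
\begin{enumerate}[$\bullet$]
\item A word outside $\cU$ contains $\forall\exists$ or $\qA\exists$.
\item A word outside $\cU\cup\cP$ also has a letter $\forall$. If it does not contain $\forall\exists$, that letter follows every $\exists$. So the word contains $\forall\exists$ or $\qA\exists\forall$.
\item If $\cU$ is replaced by $\cU_1$ in these two statements, the only new possibility is $\forall\forall$.
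\item A word that contains $\forall\exists$ and is outside $\cK$ has a second universal letter. So it contains one of the first five words of Theorem~\ref{thm-undec}(2).
\end{enumerate}

\section{Satisfiability Problem: Generic Decidability Results}
\label{sect-generic}

We begin with two transformations that work over every color structure. Negations are always pushed to the atoms. A leading block of existential quantifiers can be written $\exists\bar x\,\qE\bar z$, and by adding a dummy variable we assume that $\bar x$ is not empty. The first transformation removes the tokens $\bar x$. It is essentially the operator $\ominus$ of~\cite{BDEJS}.

\begin{lemma}\label{lem-peel}
From a prenex sentence $\varphi=\exists\bar x\,\qE\bar z\sep\psi$ one can compute finitely many formulas $\psi_\sigma(\bar u)$, with only color variables free, such that:
\begin{enumerate}[\em(1)]
\item $\varphi$ has an infinite model iff some $\qE\bar u\sep\psi_\sigma$ has one;
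\item $\varphi$ has a finite model iff some $\qE\bar u\sep\psi_\sigma$ has one or holds on the empty set of tokens;
\item $\psi_\sigma$ uses only those of the four quantifiers that occur in $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ range over the choices of the equalities among $\bar x$ and of their places. Working from the inside out, replace
\[
\forall y\sep\theta\ \text{ by }\ \bigwedge_i\theta[x_i/y]\wedge\forall y\sep\theta,
\qquad
\exists y\sep\theta\ \text{ by }\ \bigvee_i\theta[x_i/y]\vee\exists y\sep\theta.
\]
Evaluate the atoms $x_i=x_j$ and $p(x_i)$ according to $\sigma$. Replace equalities between an $x_i$ and a bound variable by $\mathit{false}$. Replace the terms $\delta_k(x_i)$ by fresh color variables, shared among the $x_i$ that $\sigma$ identifies. These variables and $\bar z$ form $\bar u$. By induction, a marking satisfies $\psi$ under a valuation conforming to $\sigma$ iff what is left after deleting the tokens $\bar x$ satisfies $\psi_\sigma$ under the corresponding valuation of $\bar u$.
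\end{proof}

The second transformation replaces tokens by labels. Let $\eta$ be a formula without $\forall$, having $k$ token variables, of which at most one is free. Working from the outside in, split each $\exists y\sep\theta$ into the cases where $y$ equals a token variable in scope, which are handled by substitution, and the case where $y$ is different from all of them. Equalities between distinct token variables then become $\mathit{false}$, and the others become $\mathit{true}$. Finally, read token variables as labels, and let the quantified ones range over a set $S$ of labels. Call the result $\eta^+(S)$. It is monotone in $S$.

\begin{lemma}\label{lem-copies}
If $\eta$ holds in a marking whose labels belong to $S$, then $\eta^+(S)$ holds. If $\eta^+(S)$ holds, then $\eta$ holds in every marking in which each label of $S$ is carried by at least $k$ tokens. In both statements a free token variable is matched with its label.
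\end{lemma}

\begin{proof}
Use induction, with the variables in scope denoting distinct tokens. For the first statement, a witness for $\exists y$ is either a token in scope or a new token with a label in $S$. For the second, fewer than $k$ tokens are in scope, so each label of $S$ is still available on a new token.
\end{proof}

For a sentence $\varphi\in\cP$ and $F\subseteq\CC$, write $\varphi^+[F]$ for $\varphi^+(\PP\times F^N)$. This is a color sentence with an extra unary predicate $F$, which occurs only positively. By Lemma~\ref{lem-copies},
\begin{align}
\varphi\text{ has a finite model}&\iff\varphi^+[F]\text{ holds for some finite }F,\label{eq-fin}\\
\varphi\text{ has a model}&\iff\varphi^+[F]\text{ holds for some countable }F,\label{eq-count}
\end{align}
and in the second case $\varphi$ has an infinite model.

\begin{theorem}\label{thm-generic}
Let $\cC$ be decidable. Then:
\begin{enumerate}[\em(1)]
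\item $\FIN$ and $\ANY$ coincide and are decidable for $\cU$;
\item $\INF$ is decidable for $\cU_1$;
\item if $\cC$ is countable, $\ANY$ and $\INF$ coincide and are decidable for $\cP$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\varphi\in\cU$, the formulas $\psi_\sigma$ have no $\exists$. So they are preserved when tokens are deleted, however their color quantifiers alternate. Hence $\varphi$ has a model iff some $\qE\bar u\sep\psi_\sigma$ holds on the empty set of tokens. There, every subformula $\forall y\sep\theta$ is true, and what remains is a color sentence. This proves (1).

For $\varphi\in\cU_1$, each $\psi_\sigma$ has at most one token quantifier, so its truth depends only on the set of labels that occur. It therefore has an infinite model iff it has a model with one token. Quantifying over the label of that token gives a color sentence. This proves (2).

For (3), apply~\eqref{eq-count} with $F=\CC$.
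\end{proof}

\paragraph{\bf Complexity:}
If $\psi$ has $\ell$ token quantifiers, then $\psi_\sigma$ has size $O((|\bar x|+1)^\ell|\psi|)$, and there are exponentially many $\sigma$. So (1) is a deterministic exponential-time reduction to the color logic.

\section{Satisfiability Problem: Integer Colors}
\label{sect-int}

We use two published results.

\begin{fact}[Kuske and Lohrey~\cite{KL}]\label{fact-KL}
Over an automatic structure, and in particular over $(\NN,0,1,+,\le)$, the following is decidable: given a first-order sentence with an extra relation symbol $X$ that occurs only negatively, does some infinite relation $X$ satisfy it?
\end{fact}

\begin{fact}[Carapelle, Kartzow and Lohrey~\cite{CKL}]\label{fact-CKL}
Let $\gamma(\bar r)$ and $\tau_1(\bar r,\bar r'),\dots,\tau_m(\bar r,\bar r')$, with $m\ge1$, be quantifier-free formulas over $(\NN,0,\le)$. It is decidable whether there is a nonempty set $W$ of tuples satisfying $\gamma$ such that, for all $\bar r\in W$ and all $j$, some $\bar r'\in W$ satisfies $\tau_j(\bar r,\bar r')$.
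\end{fact}

The second fact is a special case of their theorem that CTL$^*$ with order, equality and constant constraints over the integers has a decidable satisfiability problem. The formula is $\mathbf{AG}(\bar r\ge0\wedge\gamma\wedge\bigwedge_j\mathbf{E}\,\tau_j(\bar r,\mathbf{X}\bar r))$.

\begin{theorem}\label{thm-presburger}
Over $(\NN,0,1,+,\le)$, and hence over $(\NN,0,\le)$, all three problems are decidable for $\cU\cup\cP$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm-generic} leaves two cases. By~\eqref{eq-fin} and monotonicity, $\varphi\in\cP$ has a finite model iff the Presburger sentence $\qE n\sep\varphi^+[\{0,\dots,n\}]$ holds.

For $\INF$ and $\varphi\in\cU$, assume there is one place. An infinite set $X\subseteq\NN^{N+1}$ is a marking: the tokens are its elements, and their colors are the last $N$ coordinates. Up to renaming tokens, every infinite marking arises in this way. In $\qE\bar u\sep\psi_\sigma$, read $\forall y$ as quantification over the tuples in $X$. Then $X$ occurs only negatively, and Fact~\ref{fact-KL} applies.
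\end{proof}

\begin{theorem}\label{thm-ackermann}
Over $(\NN,0,\le)$, all three problems are decidable for $\cK$.
\end{theorem}

\begin{proof}
Assume there is one place and apply Lemma~\ref{lem-peel}. Truth on the empty set of tokens is expressed by a color sentence. The formula $\psi_\sigma$ has the shape $\bigwedge_i\theta_i\wedge\forall y\sep\theta$, where $\theta$ and the $\theta_i$ have only existential quantifiers. On nonempty markings it is thus equivalent to a formula $\forall y\sep\eta(\bar u,y)$ with $\eta$ existential.

By Lemma~\ref{lem-copies}, $\qE\bar u\,\forall y\sep\eta$ has a model iff there are $\bar u$ and a nonempty $S\subseteq\NN^N$ such that $\eta^+(S)$ holds at every $V\in S$. In that case it has an infinite model. It has a finite model iff $S$ can be chosen finite. In prenex form, $\eta^+(S)$ says that there are $V_1,\dots,V_m\in S$ and $\bar z$ with $\gamma(\bar u,V,V_1,\dots,V_m,\bar z)$, where $\gamma$ is quantifier-free and $m\ge1$. To require that $S$ be finite, add a variable $h$ to $\bar u$ and let $\gamma$ also say that all coordinates of $V$ are at most $h$.

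Apply Fact~\ref{fact-CKL} with $\bar r=(\bar u,V,V_1,\dots,V_m,\bar z)$ and $\tau_j=(\bar u'=\bar u\wedge V'=V_j)$. From $S$ we get $W$ by choosing witnesses for each $V\in S$. From $W$ we get $S$ by fixing a value of $\bar u$ that occurs in $W$ and collecting the components $V$ of the tuples with that value.
\end{proof}

\section{Satisfiability Problem: Real Colors}
\label{sect-real}

Let $\cR$ be a decidable o-minimal expansion of the real field, and let $T$ be its theory. The results for $(\RR,0,1,+,\le)$ follow because it is a reduct of the real field. In this section ``definable'' allows real parameters, whereas formulas have none unless they are shown.

\subsection{Pairs of models}
We use three standard consequences of o-minimality (see~\cite{vdD-book,vdDL}). A definable family of sets has finite VC dimension. The number of boundary points in a definable family of subsets of $\RR$ is bounded. Finally, the germs at $+\infty$ of definable functions form a proper elementary extension $\mathcal H$ of $\cR$, in which a formula holds of germs iff it holds of their values at all large arguments.

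A \emph{pair} $(\cB,\cA)$ is a model $\cB$ of $T$ with a predicate for a proper elementary substructure $\cA$. It is \emph{dense} if $\cA$ is dense in $\cB$. It is \emph{tame} if, for every $b\in\cB$ lying between two elements of $\cA$, there is $a\in\cA$ such that $|b-a|$ is below all positive elements of $\cA$. Since $\RR$ is Dedekind complete, every pair $(\cB,\cR)$ is tame.

\begin{fact}\label{fact-pairs}
For every complete o-minimal theory extending the theory of real closed fields:
\begin{enumerate}[\em(1)]
\item the theory of tame pairs is complete (van den Dries and Lewenberg~\cite{vdDL});
\item the theory of dense pairs is complete (van den Dries~\cite{vdD-dense});
\item if $(\cB,\cA)$ is tame and $X\subseteq\cB^n$ is defined by a color formula with parameters in $\cB$, then $X\cap\cA^n$ is defined in $\cA$ by a color formula with parameters in $\cA$ (Marker and Steinhorn~\cite{MS}).
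\end{enumerate}
\end{fact}

Since $T$ is decidable, both theories of pairs are computably axiomatized. Being complete, they are decidable.

\begin{lemma}\label{lem-uniform}
\leavevmode
\begin{enumerate}[\em(1)]
\item From a formula $\chi(\bar u)$ in the language of pairs, one can compute a color formula that agrees with $\chi$ on tuples from $\cA$ in every tame pair.
\item From a color formula $\theta(\bar u,\bar v)$, one can compute a color formula $\theta'(\bar u,\bar w)$ with the following property. In every tame pair, for each $\bar b$ in $\cB$ there is $\bar d$ in $\cA$ such that $\theta(\bar u,\bar b)$ and $\theta'(\bar u,\bar d)$ agree on tuples from $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Fact~\ref{fact-pairs}(1) after naming a tuple $\bar c$ of $\cA$ by constants. It shows that the truth of $\chi(\bar c)$ depends only on the type of $\bar c$ in $\cA$. Compactness gives the color formula.

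(2) By Fact~\ref{fact-pairs}(3) and compactness, finitely many formulas $\theta'$ suffice for all tame pairs and all $\bar b$. They can be merged into one by using further parameters as selectors.

In both cases the correctness of a candidate is a sentence in the decidable theory of tame pairs. So a correct one is found by enumeration.
\end{proof}

\subsection{The class $\cP$}

\begin{theorem}\label{thm-real-P}
A sentence $\varphi\in\cP$ has a finite model over $\cR$ iff $\varphi^+[\cA]$ holds in tame pairs. It has a model, equivalently an infinite model, iff $\varphi^+[\cA]$ holds in dense pairs. Hence all three problems are decidable for $\cP$.
\end{theorem}

\begin{proof}
Let $\cB$ be an $|\RR|^+$-saturated elementary extension of $\cR$. Let $\Psi$ be a formula in which the extra predicate occurs only positively, and let $\bar c$ be in $\cB$. We claim that
\[
\cB\models\Psi[\RR](\bar c)\iff\cB\models\Psi[F](\bar c)\ \text{ for some finite }F\subseteq\RR.
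\]
From right to left this is monotonicity. From left to right we use induction on $\Psi$. Literals, $\vee$ and $\qE$ are immediate, and for $\wedge$ we take the union of two finite sets. Suppose that $\qA z\sep\Psi[F](z,\bar c)$ fails for every finite $F$. By monotonicity, the formulas $\neg\Psi[F](z,\bar c)$ are finitely satisfiable. They are color formulas with parameters from $\RR$ and $\bar c$, so one $z\in\cB$ satisfies all of them. By the induction hypothesis $\Psi[\RR](z,\bar c)$ fails. This proves the claim.

For finite $F$, the sentence $\varphi^+[F]$ has the same truth value in $\cB$ and in $\cR$. So the first statement follows from~\eqref{eq-fin} and Fact~\ref{fact-pairs}(1).

Every countable $F\subseteq\RR$ is contained in a countable elementary substructure $\cA$ of $\cR$. As $\cA$ contains the rationals, $(\cR,\cA)$ is a dense pair. So the second statement follows from~\eqref{eq-count}, monotonicity and Fact~\ref{fact-pairs}(2).
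\end{proof}

\subsection{Infinite markings}
Assume there is one place. An infinite marking is then a sequence $a=(a_i)_{i\in\NN}$ in $\RR^N$. In this subsection we also allow atoms $x<y$ that compare the indices of tokens. Subsequences are always infinite, and $V,W$ denote $N$-tuples of color variables.

\begin{theorem}\label{thm-hered}
Let $\varphi(\bar u)$ be any $\cml$ formula without free token variables. One can compute a color formula $\varphi^h(\bar u)$ such that, for every real tuple $\bar c$, the following are equivalent:
\begin{enumerate}[\em(1)]
\item $\cR\models\varphi^h(\bar c)$;
\item there is a sequence all of whose subsequences satisfy $\varphi(\bar c)$;
\item there is such a sequence of the form $\gamma(n_0),\gamma(n_1),\dots$, where $\gamma:\RR\to\RR^N$ is definable and $n_0<n_1<\cdots$ are natural numbers.
\end{enumerate}
\end{theorem}

The proof has three steps. We first thin a sequence until it has a limit in an elementary extension. We then show that statements about the limit can be translated, uniformly, into the theory of tame pairs. Finally we use such statements to move all color quantifiers inside the token quantifiers, after which only the order of the indices matters.

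\medskip\noindent\emph{Step 1: thinning.}
An \emph{increasing $k$-tuple} of $a$ is a tuple $(a_{i_1},\dots,a_{i_k})$ with $i_1<\dots<i_k$. We call it \emph{late} when $i_1$ is large. The sequence is \emph{steady} if, for every $k$, every definable subset of $(\RR^N)^k$ contains either all or none of the sufficiently late increasing $k$-tuples. Subsequences of a steady sequence are steady.

\begin{lemma}\label{lem-steady}
Every sequence has a steady subsequence.
\end{lemma}

\begin{proof}
This is a standard property of structures whose definable families have finite VC dimension. The signature is countable. By Ramsey's theorem and diagonalization, pass to a subsequence on which every formula without parameters has a constant truth value on sufficiently late increasing tuples.

Suppose that $\theta(\bar V,\bar c)$ takes both values on arbitrarily late increasing $k$-tuples. Fix $r$. For each $J\subseteq\{1,\dots,r\}$, the formula
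\[
\qE\bar u\sep\bigwedge_{j\in J}\theta(\bar V_j,\bar u)\wedge\bigwedge_{j\notin J}\neg\theta(\bar V_j,\bar u)
\]
holds on arbitrarily late increasing $rk$-tuples $(\bar V_1,\dots,\bar V_r)$, with witness $\bar c$. It has no parameters, so it holds on all sufficiently late ones. One tuple therefore works for every $J$, and $\theta$ shatters a set of size $r$. As $r$ is arbitrary, this contradicts finite VC dimension.
\end{proof}

For a steady sequence $a$, the formulas with real parameters that hold of $a_i$ for all large $i$ form a complete type. It is realized by a tuple $b$ in some proper elementary extension $\cB$ of $\cR$. We call any such $b$ a \emph{limit} of $a$. It is also a limit of every subsequence.

\medskip\noindent\emph{Step 2: limit formulas.}
\emph{Limit formulas} are built like color formulas, with one more quantifier. They are evaluated relative to a sequence $a$, and
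\[
\qL V\sep\theta(V,\bar u)\quad\text{means that $\theta(a_i,\bar u)$ holds for all large $i$.}
\]

\begin{lemma}\label{lem-limit}
From a limit formula $\theta(\bar u)$ one can compute a formula $\theta^\dagger(\bar u;Y)$ in the language of pairs and a color formula $\theta^\circ(\bar u,\bar w)$ with the following property. For every steady sequence $a$ with limit $b$ in $\cB$, there is a real tuple $\bar d$ such that, for all real $\bar c$,
\[
a\models\theta(\bar c)\iff(\cB,\cR)\models\theta^\dagger(\bar c;b)\iff\cR\models\theta^\circ(\bar c,\bar d).
\]
\end{lemma}

\begin{proof}
We use induction on $\theta$. Atoms are unchanged. Both translations commute with the Boolean connectives, the parameter tuples $\bar w$ being concatenated. A color quantifier is kept in $\theta^\circ$ and is restricted to the small model $\cA$ in $\theta^\dagger$.

Let $\theta=\qL V\sep\xi(V,\bar u)$. If $\bar d$ is any real tuple such that $\xi^\circ(V,\bar u,\bar d)$ defines the same set as $\xi$, then by the definition of a limit
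\begin{equation}\label{eq-limit}
a\models\theta(\bar c)\iff\cB\models\xi^\circ(b,\bar c,\bar d).
\end{equation}
Such tuples $\bar d$ exist by induction, and $\xi^\dagger$ recognizes them. So we take for $\theta^\dagger$ the formula
\[
\qE\bar w\in\cA\sep
\Big(\qA V,\bar u'\in\cA\sep\xi^\dagger(V,\bar u';Y)\Leftrightarrow\xi^\circ(V,\bar u',\bar w)\Big)\wedge\xi^\circ(Y,\bar u,\bar w).
\]
We obtain $\theta^\circ$ by applying Lemma~\ref{lem-uniform}(2) to the right side of~\eqref{eq-limit}, with parameters $(b,\bar d)$.
\end{proof}

For a steady sequence $a$, the lemma has two consequences.
\begin{enumerate}
\item[(S1)] A limit formula defines the same set relative to $a$ and to each of its subsequences.
\item[(S2)] A limit formula $\theta(W_1,\dots,W_r,\bar c)$ has a constant truth value on the sufficiently late increasing $r$-tuples of $a$. This is the truth value of $\qL W_1\cdots\qL W_r\sep\theta$.
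\end{enumerate}
Indeed, (S1) holds because the limit $b$ is the same, and (S2) holds because the set defined by $\theta$ is definable in $\cR$.

\medskip\noindent\emph{Step 3: moving the color quantifiers.}
Call a formula \emph{restricted} if it has the form $Q_1y_1\cdots Q_ky_k\sep\beta$, where the $Q_j$ are token quantifiers and $\beta$ is a Boolean combination of comparisons of tokens and of limit formulas whose arguments are color variables and colors of tokens.

\begin{lemma}\label{lem-collapse}
From a $\cml$ formula one can compute a restricted formula that is equivalent to it on every steady sequence.
\end{lemma}

\begin{proof}
Atoms are restricted. Up to prenexing, restricted formulas are closed under the Boolean connectives and the token quantifiers. It remains to treat
\[
\qE z\sep Q_1y_1\cdots Q_ky_k\sep\beta(z).
\]
Write the limit formulas of $\beta$ as $\theta(z,\bar u,V_1,\dots,V_k)$. Here $V_s$ stands for $\delta(y_s)$, and $\bar u$ collects the other free color variables and the colors of the free token variables. The idea is to test $z$ at the boundary points of the sets defined by these formulas, at the limits of such points, and in between.

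The number of boundary points of $\{z:\theta(z,\bar u,\bar V)\}$ is at most a number $\ell\ge1$ that depends only on $\theta^\circ$. We can compute such an $\ell$ because $T$ is decidable. For each $\theta$ and each $j\le\ell$, consider the function $f(\bar u,\bar V)$ that returns the $j$th boundary point, or $0$ if there is none. These functions form a finite set $\mathcal F$, to which we add the zero function. Their graphs are given by limit formulas that do not depend on the sequence.

Let $\pi$ be a partial map from $\{1,\dots,k\}$ onto $\{1,\dots,r\}$, with $r\ge0$. Let $\bar V^\pi$ be obtained from $\bar V$ by replacing $V_s$ with $W_{\pi(s)}$ for every $s$ in the domain of $\pi$. For $f\in\mathcal F$, let $f^\pi(\bar u,\bar V)$ be the number $e$ such that
\[
\qA\varepsilon>0\sep\qL W_1\cdots\qL W_r\sep|f(\bar u,\bar V^\pi)-e|<\varepsilon,
\]
or $0$ if there is no such number. There is at most one. These functions form a finite set $\mathcal G$, and their graphs are again given by limit formulas.

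Fix a steady sequence $a$ and a value $\bar c$ of $\bar u$. For $I\in\NN^k$, let $a_I$ be the corresponding tuple of terms of $a$. Put
\[
D=\{f(\bar c,a_I):f\in\mathcal F,\ I\in\NN^k\}.
\]
We claim that every point $e$ of the closure $\overline D$ equals $g(\bar c,a_I)$ for some $g\in\mathcal G$ and some $I$. Write $e=\lim_n f_n(\bar c,a_{I_n})$. By passing to a subsequence in $n$, we may assume that $f_n=f$ is fixed, that each coordinate of $I_n$ is either constant or tends to infinity, and that the order relations among the coordinates are fixed. Let $\pi$ rank the coordinates that tend to infinity, giving equal coordinates equal ranks. Take $\bar V=a_{I_0}$. For each $\varepsilon>0$, the inequality $|f(\bar c,\bar V^\pi)-e|<\varepsilon$ then holds for arbitrarily late increasing tuples $(W_1,\dots,W_r)$. By (S2), $e=f^\pi(\bar c,a_{I_0})$. This proves the claim.

A connected component of $\RR\setminus\overline D$ contains no boundary point of any of the sets $\{z:\theta(z,\bar c,a_I)\}$. So the truth of $Q_1y_1\cdots Q_ky_k\sep\beta(z)$ is constant on it. As $D$ is not empty, such a component is an interval $(e,e')$, $(-\infty,e)$ or $(e,+\infty)$ with $e,e'\in\overline D$. Hence, if there is a witness $z$, there is one of the form $\frac{e+e'}2+s$ with $e,e'\in\overline D$, possibly equal, and $s\in\{-1,0,1\}$. By the claim, our formula is equivalent to
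\[
\exists\bar y'\,\exists\bar y''\sep\bigvee_{\substack{g,g'\in\mathcal G\\ s\in\{-1,0,1\}}}
Q_1y_1\cdots Q_ky_k\sep\beta\Big(\frac{g(\bar u,\delta(\bar y'))+g'(\bar u,\delta(\bar y''))}2+s\Big).
\]
Substituting these functions into a limit formula gives a limit formula. So the prenex form of the last formula is restricted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hered}]
Let $Q_1y_1\cdots Q_ky_k\sep\beta$ be the restricted form of $\varphi(\bar u)$. The \emph{order pattern} of $I\in\NN^k$ is the map $\pi$ from $\{1,\dots,k\}$ onto some $\{1,\dots,r\}$ that ranks its coordinates. For each limit formula $\theta(\bar u,\bar V)$ of $\beta$ and each order pattern $\pi$, put
\[
\theta_\pi(\bar u)=\qL W_1\cdots\qL W_r\sep\theta(\bar u,W_{\pi(1)},\dots,W_{\pi(k)}).
\]
Given truth values for all the $\theta_\pi$, replace each $\theta$ in $\beta$ by the statement that $\bar y$ has one of the patterns $\pi$ for which $\theta_\pi$ is true. The result is a sentence about $(\NN,<)$, which we can decide. Let $\varphi^\sharp(\bar u)$ be the Boolean combination of the $\theta_\pi$ that lists the assignments for which this sentence is true. It is a limit formula.

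Let $a$ be steady and fix $\bar c$. By (S2), after finitely many terms of $a$ are deleted, $\theta(\bar c,a_I)$ has the truth value of $\theta_\pi(\bar c)$ for every $I$ with pattern $\pi$. By (S1), this remains so in every subsequence. With Lemma~\ref{lem-collapse} we obtain:
\begin{enumerate}
\item[(S3)] Some tail of $a$ has the property that all its subsequences satisfy $\varphi(\bar c)$ if $a\models\varphi^\sharp(\bar c)$, and none of them does otherwise.
\end{enumerate}
Put $\chi(\bar u)=\qE Y\sep(\varphi^\sharp)^\dagger(\bar u;Y)$, where $Y$ ranges over the large model. Let $\varphi^h$ be the color formula that Lemma~\ref{lem-uniform}(1) gives for $\chi$.

\smallskip\noindent$(2)\Rightarrow(1)$:
By Lemma~\ref{lem-steady} we may assume that the sequence is steady. By (S3) it satisfies $\varphi^\sharp(\bar c)$. By Lemma~\ref{lem-limit}, a limit of it witnesses $\chi(\bar c)$ in a tame pair $(\cB,\cR)$. So $\varphi^h(\bar c)$ holds.

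\smallskip\noindent$(1)\Rightarrow(3)$:
The formula $\chi(\bar c)$ holds in every tame pair $(\cB,\cR)$, and in particular in $(\mathcal H,\cR)$. A witness there is the germ $b$ of a definable map $\gamma$. Let $a$ be a steady subsequence of $\gamma(0),\gamma(1),\dots$. Then $b$ is a limit of $a$, so $a\models\varphi^\sharp(\bar c)$ by Lemma~\ref{lem-limit}. The tail given by (S3) is the required sequence.

\smallskip\noindent$(3)\Rightarrow(2)$ is trivial.
\end{proof}

\begin{corollary}\label{cor-real-U}
Over $\cR$, the problem $\INF$ is decidable for $\cU$.
\end{corollary}

\begin{proof}
The formulas $\psi_\sigma$ of Lemma~\ref{lem-peel} are preserved when tokens are deleted. So $\varphi$ has an infinite model iff $\cR\models\bigvee_\sigma\qE\bar u\sep\psi_\sigma^h$.
\end{proof}

Together with Theorems~\ref{thm-generic}, \ref{thm-presburger}, \ref{thm-ackermann} and~\ref{thm-real-P}, this completes the proof of Theorem~\ref{thm-main}.

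\begin{corollary}[Elimination of Ramsey quantifiers]\label{cor-ramsey}
From a color formula $\theta(V_1,\dots,V_k,\bar u)$ over $\cR$, one can compute a color formula that defines the set of those $\bar u$ for which some infinite sequence of distinct vectors satisfies $\theta$ on all its increasing $k$-tuples. It is also decidable whether a transitive relation given by a color formula has an infinite chain.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-hered} to the conjunction of
\[
\forall\bar y\sep y_1<\dots<y_k\Rightarrow\theta(\delta(y_1),\dots,\delta(y_k),\bar u)
\]
and $\forall x\forall y\sep x<y\Rightarrow\delta(x)\ne\delta(y)$. For chains, take $k=2$ and omit the second conjunct.
\end{proof}

\paragraph{\bf Complexity:}
The procedure above finds formulas by enumeration, and we claim no bound for it. For quantifier-free formulas over the real field, Step~2 can be made explicit. In the next statement, polynomials are written as sums of monomials with unary exponents.

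\begin{proposition}\label{prop-pspace}
Fix $k$. Given a quantifier-free formula $\theta(V_1,\dots,V_k)$ over the real field, with $N$ part of the input, one can decide in polynomial space whether some infinite sequence satisfies $\theta$ on all its increasing $k$-tuples.
\end{proposition}

\begin{proof}
Choose a list $\mu(V)\in\RR^m$ of polynomially many monomials, including $1$, such that each polynomial $P$ of $\theta$ equals $\widetilde P(\mu(V_1),\dots,\mu(V_k))$ for a multilinear form $\widetilde P$. Call $w_1,\dots,w_r\in\RR^m$ a \emph{frame} of a sequence $a$ if
\[
\mu(a_n)=\sum_{j=1}^r\lambda_{j,n}w_j,\qquad\lambda_{j,n}>0,\qquad\lambda_{j+1,n}/\lambda_{j,n}\to0 .
\]
Every sequence has a subsequence with a frame of length $r\le m$. Indeed, thin it so that $\mu(a_n)/\|\mu(a_n)\|$ converges to a vector $w_1$ and $\lambda_{1,n}=\langle\mu(a_n),w_1\rangle$ is positive. The remainder $\mu(a_n)-\lambda_{1,n}w_1$ is $o(\lambda_{1,n})$ and is orthogonal to $w_1$. If it vanishes infinitely often, keep those terms and stop. Otherwise repeat the argument on the remainders, in $w_1^\perp$.

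A tuple $\bar w$ is a frame of some sequence iff
\begin{equation}\label{eq-frame}
\qA\varepsilon>0\ \ \qE V\ \qE\bar\lambda>0\sep\mu(V)=\sum_j\lambda_jw_j\wedge\bigwedge_{j<r}\lambda_{j+1}<\varepsilon\lambda_j .
\end{equation}
Along such a sequence, a linear form in $\mu(a_n)$ eventually has the sign of its first nonzero value on $w_1,\dots,w_r$, and it is zero if there is no such value. By Ramsey's theorem, thin the sequence so that each $P$ has constant sign on increasing tuples. Apply the last remark to the arguments $V_k,V_{k-1},\dots,V_1$ in turn. It shows that the sign of $P$ is the sign of the first nonzero number $\widetilde P(w_{j_1},\dots,w_{j_k})$ in the lexicographic order of $(j_k,\dots,j_1)$, or zero if there is none.

So the truth value of $\theta$ on the thinned sequence is a quantifier-free condition on $\bar w$, of polynomial size. The required sequence exists iff, for some $r\le m$, some $\bar w$ satisfies this condition and~\eqref{eq-frame}. This is a sentence of polynomial size with three quantifier blocks, and such sentences are decidable in polynomial space~\cite{Renegar}.
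\end{proof}

\section{Post and Pre Images, and Applications in Verification}

A transition $\bar p\hookrightarrow\bar q:\psi$ of a constrained Petri net~\cite{BDEJS} selects distinct tokens $\bar x$ in the places $\bar p$ and $\bar y$ in $\bot$. It moves $\bar x$ to $\bot$, where their colors are arbitrary, and moves $\bar y$ to $\bar q$ with new colors. The guard $\psi$ is evaluated in the old marking, except that its terms $\delta_k(y_j)$ denote the new colors. The set of tokens does not change, so the definition applies to finite and to infinite markings.

\begin{theorem}\label{thm-verif}
Let $\Theta$ be $\cU$ or $\cP$, or let it be $\cK$ over $(\NN,0,\le)$. For a net with guards in $\Theta$, the images under $\post$ and $\pre$ of a set defined in $\Theta$ are effectively definable in $\Theta$. In every cell of Table~\ref{tab-main} that includes $\Theta$, the following problems are therefore decidable:
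\begin{enumerate}[\em(1)]
\item validity of a Hoare triple $\langle\varphi,\tau,\varphi'\rangle$ with $\varphi$ and $\neg\varphi'$ in $\Theta$;
\item reachability in a given number of steps between two sets defined in $\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each class is closed under existential quantification. Up to prenexing, it is also closed under conjunction and disjunction. For $\cK$, two formulas can share their universal variable; in a disjunction, a leading color variable selects the disjunct.

To define $\post_\tau(\varphi)$, say that there are distinct tokens $\bar x$ in $\bot$ and $\bar y$ in $\bar q$, quantify existentially over their old colors, and assert that $\varphi\wedge\psi$ held in the old marking. The two markings differ only on $\bar x$ and $\bar y$. So an atom about the old marking becomes a quantifier-free case distinction, according to which of its token variables equal members of $\bar x$ or $\bar y$. The prefixes of $\varphi$ and $\psi$ are unchanged. For $\pre_\tau$, exchange the roles of the two markings.

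Problem (1) is the unsatisfiability of $\post_\tau(\varphi)\wedge\neg\varphi'$. Problem (2) follows by iterating $\post$.
\end{proof}

\paragraph{\bf Complexity:}
The construction adds no universal quantifier, and it enlarges the quantifier-free part at most exponentially. So for $\Theta=\cU$ and finite or unrestricted markings, Hoare triples reduce to the color logic in deterministic exponential time. This covers inductive invariant checking for Boolean combinations of $\Sigma_1$ sentences, where the reduction of~\cite{BDEJS} takes nondeterministic doubly exponential time.

\section{Conclusion}

We have determined the decidable quantifier prefixes of $\cml$ for generic colors, for Presburger arithmetic, for the reals, and for the ordered natural numbers. Over the two arithmetics the answer does not depend on the number of tokens: a prefix is decidable exactly when it contains neither $\forall\exists$ nor $\qA\exists\forall$.

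Some questions are not settled here. We have no complexity bound for Theorem~\ref{thm-hered}. The number of colors is part of the input, and our reductions use up to nine, so more prefixes may be decidable when there are very few colors. The classification for weaker domains, such as pure equality or a dense order, also remains to be done.

\end{document}
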